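# A short proof of the Borodin–Kostochka inequality from degree 450

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph with maximum degree $\Delta\ge450$ satisfies $\chi\le\max\{\omega,\Delta-1\}$. The best previous threshold was 750, obtained by a long computer-assisted probabilistic argument. Our proof is deterministic, needs no computer, and quotes only the theorems of Brooks, Hall and Haxell.

## 1. Introduction

All graphs are finite and simple. Brooks' theorem [3] states that $\chi(G)\le\max\{\omega(G),\Delta(G)\}$ whenever $\Delta(G)\ge3$. Borodin and Kostochka [2] conjectured that $\Delta(G)$ can be replaced by $\Delta(G)-1$ whenever $\Delta(G)\ge9$.

Reed [16] proved the conjecture for $\Delta\ge10^{14}$, and Liu, Sun, Wang and Zeng [13] proved it for $\Delta\ge5.3\times10^6$. Chen [4] lowered the threshold to 1000 and then to 750, the best value previously known. These proofs combine a structural decomposition with a random partial colouring and the Local Lemma. Chen's also uses star packings, permanent bounds and several hundred inequalities verified by computer. Dvořák, Kang and Mikšaník [8] proved a correspondence-colouring version for $\Delta\ge3\cdot10^9$.

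Deterministic recolouring arguments have given weaker conclusions. Following Kostochka [12] and Mozhan [14], Cranston and Rabern [7] showed that $\chi=\Delta\ge13$ forces $\omega\ge\Delta-3$.

**Theorem.** *Every graph $G$ with $\Delta(G)\ge450$ satisfies $\chi(G)\le\max\{\omega(G),\Delta(G)-1\}$.*

**What is new.** The theorem contains the main result of [4] and extends it to $450\le\Delta<750$. The main contribution is the proof, which colours a minimal counterexample greedily. It rests on two new lemmas.

- The vertices outside a suitable family of large cliques can be ordered so that each has at most $\Delta-4$ earlier neighbours (Lemma 3). We prove this by counting the induced paths along which an uncoloured vertex can be moved.
- One well-chosen triangle in each large clique can be left until the end. Keeping it colourable costs any other vertex at most one colour per neighbour in the triangle, and costs the rest of its own clique nothing (Lemma 7).

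Besides Brooks' theorem and Hall's marriage theorem, we use only the following result.

**Haxell's theorem [10].** *If the vertices of a graph of maximum degree at most $d$, where $d\ge1$, are partitioned into sets of size at least $2d$, then some independent set contains exactly one vertex from each set.*

**Sources of ideas.** Moving an uncoloured vertex is classical; see [7, 14]. The count in Lemma 3 is inspired by work on multi-step Vizing chains [1, 5, 9] and by Rosenfeld's counting method [17]. Lemma 4 is a weak form of results of Reed [16] and of Cranston and Rabern [6], and we reprove it by their methods. Rabern [15] and King [11] applied independent transversals to large cliques. Chen [4] also completes cliques by securing Hall's condition at a few vertices.

**Setting.** Fix an integer $\Delta\ge450$ and put $q=\Delta-1$. A *colouring* is a proper colouring with colours from $\{1,\dots,q\}$. Brooks' theorem covers graphs with $\omega\ge\Delta$. It therefore suffices to prove:

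> Every graph with maximum degree at most $\Delta$ and no $K_\Delta$ has a colouring.

From now on, $G$ is a counterexample with the fewest vertices. We write $N(v)$ and $N[v]$ for open and closed neighbourhoods. The *gap* of an edge $uv$ is
$$g(u,v)=\Delta+1-|N[u]\cap N[v]|.$$
It is symmetric in $u$ and $v$, and $|N[u]\setminus N[v]|\le g(u,v)$.

## 2. Moving a hole

For every vertex $v$, the graph $G-v$ has a colouring $\varphi$. We call $v$ the *hole* of $\varphi$. All $q$ colours appear on $N(v)$, and $|N(v)|\le q+1$. So at most one colour is repeated on $N(v)$, and such a colour appears exactly twice.

A neighbour of $v$ is *movable* if its colour appears only once on $N(v)$. At least $\Delta-2$ neighbours are movable, and at most two are not.

If $w$ is movable, we can *move the hole to $w$*: give $v$ the colour $\varphi(w)$ and uncolour $w$. The result is a colouring of $G-w$. In particular, $\varphi$ repeats at most one colour on $N(w)-v$.

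In the next two lemmas, fix a colouring $\varphi$ with hole $v$, and let $A$ be the set of movable neighbours of $v$.

**Lemma 1.** *Two nonadjacent vertices of $A$ have at most two common neighbours in $A$.*

*Proof.* Suppose that nonadjacent $a,b\in A$ have three common neighbours in $A$. These three have distinct colours, so one of them, $w$, has a colour that is repeated neither on $N(a)-v$ nor on $N(b)-v$. Since $\varphi(a)\ne\varphi(b)$, we may assume by symmetry that $\varphi(b)$ is not repeated on $N(w)-v$.

Give $v$ the colour $\varphi(a)$, give both $a$ and $b$ the colour $\varphi(w)$, and give $w$ the colour $\varphi(b)$. This is a colouring of $G$, a contradiction. ∎

**Lemma 2.** *Let $t\le41$. If eight vertices $w\in A$ satisfy $g(v,w)\le t$, then $v$ lies in a clique of size at least $\Delta-1-4t/3$.*

*Proof.* Call these vertices $w_1,\dots,w_8$. Each is nonadjacent to at most $t$ other vertices of $A$. The set $A\cap N[w_1]\cap N[w_2]\cap N[w_3]$ has at least $\Delta-2-3t$ vertices, and it is a clique by Lemma 1. Extend it to a maximal clique $M$ of $G[A]$.

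Every vertex of $A\setminus M$ has a non-neighbour in $M$, so by Lemma 1 it has at most two neighbours in $M$. Since $|M|-t>2$, all the $w_i$ lie in $M$. Hence every vertex of $A\setminus M$ is nonadjacent to at least six of them, which gives $6|A\setminus M|\le8t$. The clique $M\cup\{v\}$ has the required size. ∎

## 3. Ordering the vertices outside the large cliques

Call a clique *large* if it has at least $\Delta-55$ vertices. Choose a family $\mathcal C$ of disjoint large cliques, possibly empty, whose union $Q$ has as many vertices as possible.

Two large cliques that meet lie in the closed neighbourhood of a common vertex. They therefore share at least $2(\Delta-55)-(\Delta+1)>\Delta/2$ vertices. So a large clique meets at most one member of $\mathcal C$. By the maximality of $|Q|$, it meets exactly one member and is no larger than that member. We obtain two properties.

- **(C1)** A vertex outside $Q$ that lies in a large clique has more than $\Delta/2$ neighbours in $Q$.
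- **(C2)** No clique that meets $C\in\mathcal C$ is larger than $C$. In particular, every vertex outside $C$ has a non-neighbour in $C$.

**Lemma 3.** *The vertices of $G-Q$ can be ordered so that each has at most $\Delta-4$ earlier neighbours.*

*Proof.* It suffices to find, in every nonempty set $H\subseteq V(G)\setminus Q$, a vertex with at most $\Delta-4$ neighbours in $H$. Suppose instead that every vertex of some such $H$ has at least $\Delta-3$ neighbours in $H$.

By (C1), no vertex of $H$ lies in a large clique. Since $\Delta-1-4\cdot41/3>\Delta-56$, Lemma 2 gives the following.

> **(∗)** In any colouring with hole $v\in H$, at most seven movable neighbours $w$ have $g(v,w)\le41$.

Fix $v_0\in H$ and a colouring $\varphi$ with hole $v_0$. A *route* of length $k$ is an induced path $v_0v_1\dots v_k$ in $G[H]$ such that

- every edge of the path has gap at least 42, and
- starting from $\varphi$, the hole can be moved successively to $v_1,\dots,v_k$.

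After these moves, $v_i$ has colour $\varphi(v_{i+1})$ for each $i<k$, and the vertices off the path keep their colours.

For $k\ge1$, let $n_k$ be the number of routes of length $k$, and let $W_k$ be the sum of $g(v_{k-1},v_k)$ over these routes. Then $W_k\ge42n_k$. By (∗), $n_1\ge(\Delta-3)-2-7>0$. We shall prove that
$$W_{k+1}\ge16W_k\qquad\text{for all }k\ge1.\tag{1}$$
This gives arbitrarily long paths in a finite graph, a contradiction. The idea is that a route has many continuations, but can be traced backwards in at most four ways per step.

*Tracing backwards.* Move the hole along a route $v_0\dots v_k$ with $k\ge1$, and let $w$ be a movable neighbour of $v_k$ that is not on the route. Define $\psi$ on $N(w)$ by giving $v_k$ its original colour $\varphi(v_k)$ and giving every other vertex its current colour. We claim:

> **(∗∗)** At most four vertices of $N(w)$ have a colour that is repeated under $\psi$, and $v_k$ is one of them.

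Indeed, moving the hole to $w$ gives $v_k$ the colour $\varphi(w)$, and then all colours appear on $N(w)$. So the $q-1$ colours other than $\varphi(w)$ all appear on $N(w)-v_k$. One of them is $\varphi(v_k)$, so the colour of $v_k$ is repeated under $\psi$. Also, $\psi$ uses at least $q-1$ colours on at most $q+1$ vertices, which gives the bound of four.

If none of $v_0,\dots,v_{k-1}$ is adjacent to $w$, then $\psi$ is just $\varphi$ restricted to $N(w)$. Since routes are induced, it follows that on any route, for $\ell\ge2$, the vertex $v_{\ell-1}$ is one of at most four vertices determined by $v_\ell$ alone.

*Extending.* Let $P=v_0\dots v_k$ be a route with $k\ge1$. Call $(P,w)$ a *candidate* if $w\in H\setminus N[v_{k-1}]$ is a movable neighbour of $v_k$ after the moves along $P$, and $g(v_k,w)\ge42$. Such a vertex $w$ is not on $P$, because $P$ is induced.

Since $|N[v_k]\cap H|\ge\Delta-2$, at least $g(v_{k-1},v_k)-3$ neighbours of $v_k$ lie in $H\setminus N[v_{k-1}]$. At most two of them are not movable, and by (∗) at most seven more have too small a gap. Summing over all routes of length $k$ gives at least $W_k-12n_k$ candidates.

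*Counting failures.* Suppose that $(P,w)$ is a candidate but $Pw$ is not a route. Then $w$ is adjacent to $v_{i-1}$ for some $1\le i\le k-1$. Take the largest such $i$, so that $w\in N[v_{i-1}]\setminus N[v_i]$.

For a given $i$, there are at most $W_i$ choices for the route $v_0\dots v_i$ together with $w$. These choices determine $\psi$ on $N(w)$, because $w$ is adjacent to none of $v_i,\dots,v_{k-1}$. By (∗∗) there are then at most four choices for $v_k$, and at most four for each of $v_{k-1},\dots,v_{i+1}$ in turn. So at most $4^{k-i}W_i$ candidates fail with this value of $i$, and
$$n_{k+1}\ge W_k-12n_k-\sum_{i=1}^{k-1}4^{k-i}W_i .$$

We now prove (1) by induction on $k$. The induction hypothesis gives $W_i\le16^{i-k}W_k$ for $1\le i<k$, so the sum is at most $W_k/3$. (It is empty when $k=1$.) Therefore
$$W_{k+1}\ge42n_{k+1}\ge28W_k-12\cdot42n_k\ge16W_k .\qquad∎$$

## 4. Choosing a triangle in each large clique

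In a partial colouring, say that $u$ has *$s$ savings* if the number of colours on $N(u)$ plus the number of uncoloured neighbours of $u$ is at most $\Delta-s$. Savings persist when further vertices are coloured. We use the following standard observation.

> **(S)** Suppose that the uncoloured vertices form a clique containing a vertex $u$ with two savings and another vertex $u'$ with one saving. Then the partial colouring extends to $G$.

To see this, colour the other vertices first, then $u'$, then $u$. Each sees at most $\Delta-2<q$ colours when its turn comes.

**Lemma 4.** *Let $C\in\mathcal C$.*

*(i) If $|C|\ge\Delta-2$, then any two vertices outside $C$ have at most five common neighbours in $C$.*

*(ii) If $|C|=\Delta-1$, then every vertex outside $C$ has at most fifteen neighbours in $C$.*

*Proof.* (i) Suppose that $x,y\notin C$ have six common neighbours in $C$. Colour $G-(C\cup\{x,y\})$. Each of $x,y$ has at most $\Delta-6$ coloured neighbours, and each vertex of $C$ has at most three.

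Suppose first that there are distinct $a,b\in C$ with $xa,yb\notin E(G)$. Give $x$ and $a$ a common colour, and then give $y$ and $b$ a different common colour. This is possible because each choice excludes at most $(\Delta-6)+3+1<q$ colours.

Otherwise, by (C2), we have $C\setminus N(x)=C\setminus N(y)=\{a\}$ for some $a$. By (C2) again, $x$ and $y$ are nonadjacent. Each of $x,y,a$ has at most three coloured neighbours, so we can give all three the same colour.

In both cases, every common neighbour of $x$ and $y$ in $C$ is uncoloured and has two savings. By (S), $G$ has a colouring, a contradiction.

(ii) Suppose that $x\notin C$ and that $U=N(x)\cap C$ has at least sixteen vertices. Choose $a\in C\setminus U$, and put $G'=G-(C\cup\{x\})$. Every colouring of $G'$, or of $G'$ together with one vertex of $U$, can be extended by giving $x$ and $a$ a common colour. Indeed, at most $(\Delta-15)+3<q$ colours are excluded. This extension gives every uncoloured vertex of $U$ an additional saving.

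Each $u\in U$ has at most one neighbour in $G'$. If some $u\in U$ has none, then it has degree $\Delta-1$. The extension then leaves it with two savings, and (S) colours $G$. So every $u\in U$ has exactly one neighbour in $G'$. By (i), each vertex of $G'$ has at most five neighbours in $U$. Hence there are $u_1,\dots,u_4\in U$ whose neighbours $y_1,\dots,y_4$ in $G'$ are distinct.

For $i\ne j$, form $G_{ij}$ from $G'$ by adding the edge $y_iy_j$ if it is absent. It has maximum degree at most $\Delta$, since $y_i$ and $y_j$ each lost a neighbour in $C$. If $G_{ij}$ has no $K_\Delta$, colour it using the minimality of $G$. Give $u_j$ the colour of $y_i$, and then give $x$ and $a$ a common colour. Now $u_i$ has two savings, and (S) colours $G$.

So every $G_{ij}$ contains a $K_\Delta$, which must use a new edge. Thus the $y_i$ are pairwise nonadjacent in $G$, and each pair $y_i,y_j$ has a clique $B_{ij}$ of $\Delta-2$ common neighbours. Each of $B_{12},B_{13},B_{14}$ omits at most two vertices of $N(y_1)$, so their intersection $B$ has at least $\Delta-6$ vertices.

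Take a colouring with hole $v\in B$. At least two of the $y_i$ are movable, and so are at least $\Delta-9$ vertices of $B$. This contradicts Lemma 1. ∎

Call distinct vertices $u,w$ of a clique $C\in\mathcal C$ *close* if $g(u,w)\le1$. Equivalently, they have at least $\Delta-|C|$ common neighbours outside $C$.

**Lemma 5.** *Let $u\in C\in\mathcal C$. The number of neighbours of $u$ outside $C$ plus the number of vertices close to $u$ is at most 65.*

*Proof.* Suppose that $|C|\le\Delta-3$. Since $C$ is large, $u$ has at most 56 neighbours outside $C$. If ten vertices were close to $u$, eight of them would be movable in a colouring with hole $u$. Lemma 2 with $t=1$ would then put $u$ in a clique of size at least $\Delta-2$, contrary to (C2). So the total is at most $56+9$.

If $|C|=\Delta-2$, then $u$ has at most three outside neighbours, and every vertex close to $u$ is adjacent to two of them. By Lemma 4(i), the total is at most $3+3\cdot5$.

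If $|C|=\Delta-1$, then $u$ has at most two outside neighbours, and every vertex close to $u$ is adjacent to one of them. By Lemma 4(ii), the total is at most $2+2\cdot15$. ∎

**Lemma 6.** *We can choose a triangle $T_C\subseteq C$ for each $C\in\mathcal C$ so that the following hold, where $Z$ is the union of the triangles.*

- **(T1)** *No edge joins two different triangles.*
- **(T2)** *Every edge of a triangle has gap at least two.*
- **(T3)** *A vertex outside $Q$ with $m$ neighbours in $Q$ has at most $\lceil m/2\rceil$ neighbours in $Z$.*

*Proof.* For each $v\notin Q$, split $N(v)\cap Q$ into pairs, leaving at most one vertex over. Define an auxiliary graph on $Q$ by joining two vertices if

- they are adjacent in $G$ and lie in different members of $\mathcal C$, or
- they form one of these pairs, or
- they are close.

For $u\in C$, each neighbour of $u$ outside $C$ accounts for at most one auxiliary edge at $u$ of the first two kinds. By Lemma 5, the auxiliary graph has maximum degree at most 65.

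Each $C\in\mathcal C$ has at least $\Delta-55\ge390$ vertices, so we can split it into three sets of size at least 130. Haxell's theorem selects one vertex from every set, with no auxiliary edge between selected vertices. Let $T_C$ consist of the three vertices selected from $C$. ∎

## 5. The colouring

We colour $G-Z$ greedily while maintaining Hall's condition on each triangle.

Given a partial colouring of $G-Z$, define the *label* of a vertex to be its colour if it is coloured, and its own name otherwise. Names are distinct from colours. Consider a chosen triangle $T=\{u_1,u_2,u_3\}$, and let $F_i$ be the multiset of labels on $N(u_i)\setminus T$.

For nonempty $X\subseteq\{1,2,3\}$, let $F_X$ be the multiset intersection of the $F_i$ with $i\in X$. Thus a label's multiplicity in $F_X$ is the minimum of its multiplicities in these $F_i$. Sizes and differences of multisets also count multiplicity. We write $F_{12}$ for $F_{\{1,2\}}$, and so on.

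Call $T$ *safe* if
$$|F_X|\le q-|X|\qquad\text{for every nonempty }X\subseteq\{1,2,3\},\tag{2}$$
and call $X$ *tight* if equality holds.

We always have $|F_i|\le\Delta-2=q-1$. When nothing is coloured and $|X|\ge2$, property (T2) gives $|F_X|\le(\Delta-1)-3=q-3$. So every triangle is initially safe.

**Lemma 7.** *Let $T$ be safe, and let $z\notin Z$ be an uncoloured vertex with $j$ neighbours in $T$. At most $j$ colours make $T$ unsafe when given to $z$. If $j=3$, no colour does.*

*Proof.* Call such colours *blocked*, and put $J=\{i:zu_i\in E(G)\}$. Giving $z$ the colour $\gamma$ replaces the label $z$ by $\gamma$ in each $F_i$ with $i\in J$. This leaves $|F_X|$ unchanged if $X\subseteq J$ or $X\cap J=\varnothing$, which settles the cases $j=0$ and $j=3$.

For any other $X$, the size of $F_X$ increases by at most one, and it increases only if $\gamma$ occurs more often in $F_{X\setminus J}$ than in $F_X$. So every blocked colour lies in $F_{X\setminus J}-F_X$ for some tight $X$ that meets both $J$ and its complement.

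*Case $j=2$, say $J=\{1,2\}$.* The relevant sets $X$ are $\{1,3\}$, $\{2,3\}$ and $\{1,2,3\}$. If the last is tight, then all blocked colours lie in $F_3-F_{123}$, which has size at most $(q-1)-(q-3)=2$. Otherwise only the two pairs can be tight, and each blocks at most $(q-1)-(q-2)=1$ colour.

*Case $j=1$, say $J=\{1\}$.* The relevant sets are $\{1,2\}$, $\{1,3\}$ and $\{1,2,3\}$. If neither pair is tight, then only the triple can block colours, and it blocks at most $(q-2)-(q-3)=1$.

So assume by symmetry that $\{1,2\}$ is tight. Since $F_{12}\subseteq F_1-\{z\}$ and $|F_1|\le q-1$, we have $F_{12}=F_1-\{z\}$. Hence $F_{13}=F_{123}$, so $\{1,3\}$ is not tight. A colour in $F_{23}-F_{123}$ occurs more often in $F_2$ than in $F_1$, so it also lies in $F_2-F_{12}$. Thus all blocked colours lie in $F_2-F_{12}$, which has size at most one. ∎

**Proof of the theorem.** We colour $G$ in three stages. In the first two, we colour one vertex at a time and keep every triangle safe.

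*Stage 1: the vertices outside $Q$, in the order given by Lemma 3.* Suppose that $v$ has $e$ earlier neighbours and $m$ neighbours in $Q$. By (T3) and Lemma 7, at most $e+\lceil m/2\rceil$ colours either appear on a neighbour of $v$ or are blocked by a triangle.

If $m\le4$, this number is at most $(\Delta-4)+2=\Delta-2$. If $m>4$, it is at most $(\Delta-m)+\lceil m/2\rceil\le\Delta-2$. In both cases one of the $q=\Delta-1$ colours is available.

*Stage 2: the vertices of $Q\setminus Z$, in any order.* A vertex $v\in C\setminus T_C$ is adjacent to all of $T_C$, so $T_C$ blocks no colour for $v$. It has at most $\Delta-3$ other neighbours. By Lemma 7, these account for at most $\Delta-3$ used or blocked colours, so again a colour is available.

*Stage 3: the triangles.* By (T1), we may treat each triangle $T=\{u_1,u_2,u_3\}$ separately, and all labels in its multisets $F_i$ are now colours. A colour is unavailable at every $u_i$ with $i\in X$ exactly when it occurs in $F_X$. By (2), these vertices have at least $|X|$ available colours between them. Hall's theorem therefore gives distinct available colours to $u_1,u_2,u_3$.

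We have coloured $G$ with $\Delta-1$ colours, contrary to its choice. ∎
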